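\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lang}{\mathcal{L}}
\newcommand{\catS}{\mathcal{S}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Fb}{\mathsf{Fb}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Con}{\ensuremath{(\mathsf{Con})}}
\newcommand{\HL}{\mathbf{HL}}
\newcommand{\sm}[1]{[\![#1]\!]}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\rel}[3]{#1\;\underline{#2}\;#3}
\newcommand{\triple}[3]{\{#1\}\;#2\;\{#3\}}

\title{A Short Proof of Soundness and Completeness\\
for Abstract Floyd-Hoare Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a simpler proof of the theorem of Arthan, Martin, Mathiesen
and Oliva that the Hoare logic of any verification functor on a traced
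symmetric monoidal category is sound and complete. With the consequence rule
set aside, provability and truth obey the same structural recursion, so they
are equal. The consequence rule is then seen to be redundant. One argument
thus replaces the separate proofs of soundness and of completeness. We also
obtain a converse of the theorem, and use the method to examine the logic of
stream circuits.
\end{abstract}

\section{Introduction}

The program logics that descend from Floyd \cite{Floyd} and Hoare
\cite{Hoare} are usually justified in two stages, following Cook \cite{Cook}.
Soundness is proved by checking that every rule preserves truth. Completeness
is proved by taking a true triple apart until axioms are reached. Arthan,
Martin, Mathiesen and Oliva \cite{AMMO} carried out both stages for arbitrary
systems built by sequential composition, parallel composition and feedback.
Their hypothesis is that the meaning of triples is given by a
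\emph{verification functor}, which turns these three constructors into
composition, product and trace of relations. Our aim is to prove their theorem
in a single stage.

The idea is to regard the provable triples about a system $A$ as a binary
relation between pre- and post-conditions, and to compute that relation. Only
the consequence rule stands in the way, since its premise and conclusion
concern the same system. The other rules form a recursive definition, and a
verification functor is by hypothesis a solution of the same recursion. So we
leave the consequence rule out, identify provability with truth, and find that
the omitted rule has nothing to add.

The paper contains: \emph{(i)} a self-contained proof of
\cite[Theorem~3.4]{AMMO} in full generality, which also eliminates the
consequence rule (Theorem~\ref{main}); \emph{(ii)} a converse and one-sided
versions (Theorem~\ref{converse}); \emph{(iii)} an example showing that the
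stream circuit logic of \cite{AMMO} does not meet the hypothesis
(Section~\ref{streams}). Item \emph{(i)} does not depend on the other two.
Section~\ref{conclusion} compares the proof with the original and credits the
ideas it uses.

\section{Systems as Terms}
\label{systems}

Fix a traced symmetric monoidal category $\catS$ \cite{JSV} and a collection
of its objects, closed under $\otimes$, which we call \emph{types}. Fix also a
set $\Lang^b$ of \emph{basic blocks} $b:X\to Y$ between types. The language
$\Lang$ of \emph{block diagrams} consists of the finite terms generated from
the basic blocks by three constructors:
\[
\begin{array}{ll}
A;B : X\to Z
  & \text{for } A:X\to Y \text{ and } B:Y\to Z,\\[1mm]
\Par(A,B) : X\otimes X'\to Y\otimes Y'
  & \text{for } A:X\to Y \text{ and } B:X'\to Y',\\[1mm]
\Fb(A) : X\to Y
  & \text{for } A:X\otimes Z\to Y\otimes Z.
\end{array}
\]
The types shown are part of each constructor, although we do not write them. A
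semantic mapping sends each diagram $A:X\to Y$ to a morphism $\sm{A}:X\to Y$,
interpreting the constructors by the composition, tensor and trace of $\catS$.
None of the axioms of $\catS$ will be needed.

\section{Abstract Hoare Logic by Recursion}
\label{logic}

We first recall the setting of \cite[Section~3]{AMMO}. We write
$\rel{P}{r}{Q}$ when the relation $r$ holds between $P$ and $Q$. Products of
pre-ordered sets are ordered coordinatewise.

\begin{definition}[Monotone relations]
\label{relations}
A relation $r$ between pre-ordered sets is \emph{monotone} if
$\rel{P'}{r}{Q'}$ whenever $P'\sqsubseteq P$, $\rel{P}{r}{Q}$ and
$Q\sqsubseteq Q'$. The composition, product and trace of relations are defined
by
\begin{align*}
\rel{P}{s\circ r}{R}
  &\iff \rel{P}{r}{Q} \text{ and } \rel{Q}{s}{R} \text{ for some } Q,\\
\rel{\pair{P}{R}}{r\times s}{\pair{Q}{S}}
  &\iff \rel{P}{r}{Q} \text{ and } \rel{R}{s}{S},\\
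\rel{P}{\Tr(r)}{R}
  &\iff \rel{\pair{P}{Q}}{r}{\pair{R}{Q}} \text{ for some } Q.
\end{align*}
\end{definition}

\begin{definition}[Verification functor]
\label{functor}
An \emph{assertion map} $H$ assigns a pre-ordered set $H(X)$ to each type $X$,
with $H(X\otimes Y)=H(X)\times H(Y)$, and a monotone relation $H(\sm{A})$
between $H(X)$ and $H(Y)$ to each morphism $\sm{A}:X\to Y$. Write $T(A)$ for
$H(\sm{A})$. We call $H$ a \emph{verification functor} if
\begin{align}
T(A;B)       &= T(B)\circ T(A),  \tag{SC1}\\
T(\Par(A,B)) &= T(A)\times T(B), \tag{SC2}\\
T(\Fb(A))    &= \Tr(T(A)).       \tag{SC3}
\end{align}
\end{definition}

In \cite{AMMO} a verification functor is required to be a strict traced
monoidal functor on the image of $\sm{\cdot}$. Every such functor satisfies
Definition~\ref{functor}.

\begin{definition}[Truth and provability]
A \emph{triple} $\triple{P}{A}{Q}$ consists of a diagram $A:X\to Y$ and
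assertions $P\in H(X)$ and $Q\in H(Y)$. It is \emph{true} if
$\rel{P}{T(A)}{Q}$. The triples \emph{provable} in $\HL(\Lang,\sm{\cdot},H)$
form the least set closed under the five rules of Figure~\ref{rules}. The
system is \emph{sound} if all provable triples are true, and \emph{complete}
if all true triples are provable.
\end{definition}

\begin{figure}[ht]
\[
\begin{array}{|ll|}
\hline
&\\[-2mm]
(\mathsf{Ax}) & \triple{P}{b}{Q}
  \qquad\text{if } b\in\Lang^b \text{ and } \rel{P}{T(b)}{Q}\\[3mm]
(\mathsf{Seq}) &
  \dfrac{\triple{P}{A}{Q}\qquad\triple{Q}{B}{R}}{\triple{P}{A;B}{R}}\\[5mm]
(\Par) &
  \dfrac{\triple{P}{A}{Q}\qquad\triple{R}{B}{S}}
        {\triple{\pair{P}{R}}{\Par(A,B)}{\pair{Q}{S}}}\\[5mm]
(\Fb) &
  \dfrac{\triple{\pair{P}{Q}}{A}{\pair{R}{Q}}}{\triple{P}{\Fb(A)}{R}}\\[5mm]
\Con &
  \dfrac{\triple{P}{A}{Q}}{\triple{P'}{A}{Q'}}
  \qquad\text{if } P'\sqsubseteq P \text{ and } Q\sqsubseteq Q'\\[5mm]
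\hline
\end{array}
\]
\caption{The rules of $\HL(\Lang,\sm{\cdot},H)$.}
\label{rules}
\end{figure}

\begin{theorem}[Soundness and completeness]
\label{main}
For every verification functor $H$, the system $\HL(\Lang,\sm{\cdot},H)$ is
sound and complete. It remains so when \Con{} is removed.
\end{theorem}

\begin{proof}
Let $D(A)$ relate $P$ to $Q$ when $\triple{P}{A}{Q}$ is provable without
\Con. Such a proof must end with the one rule that matches the outermost form
of $A$. In the notation of Definition~\ref{relations}, the first four rules
therefore say
\begin{equation}
\label{recursion}
\begin{aligned}
D(b)         &= T(b) \quad (b\in\Lang^b), &\qquad D(A;B) &= D(B)\circ D(A),\\
D(\Par(A,B)) &= D(A)\times D(B),          & D(\Fb(A))    &= \Tr(D(A)).
\end{aligned}
\end{equation}
These equations determine $D(A)$ by recursion on $A$. By (SC1)--(SC3) they
also hold with $T$ in place of $D$, so $D=T$.

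In particular every $D(A)$ is monotone. The triples provable without \Con{}
are thus closed under \Con{} as well, and so they are all the provable
triples.
\end{proof}

\begin{remark}[Other readings of the syntax]
\label{syntax}
A proof of a triple about $A$ mentions only subterms of $A$. The argument
therefore applies to any set of diagrams closed under subterms, with
(SC1)--(SC3) assumed only within that set. One may also regard diagrams as
pictures, each described by one or more terms. A proof about a term gives a
proof about its picture. Conversely, a proof about a picture builds a term for
it, starting from the axioms, and is a proof about that term. Truth depends
only on the denotation, so the theorem holds for pictures too.
\end{remark}

\section{Necessity of Verification Functors}
\label{necessity}

The equations \eqref{recursion} were obtained without using (SC1)--(SC3). They
can therefore be used to study the logic of any assertion map.

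\subsection{The converse and the one-sided versions}

\begin{theorem}
\label{converse}
Let $H$ be any assertion map. Then \Con{} is redundant in
$\HL(\Lang,\sm{\cdot},H)$, and the following hold.
\begin{enumerate}
\item[(i)] If the system is sound and complete, then \textup{(SC1)--(SC3)}
hold.
\item[(ii)] If \textup{(SC1)--(SC3)} hold with $\supseteq$ in place of $=$,
the system is sound. If they hold with $\subseteq$, it is complete.
\end{enumerate}
\end{theorem}

\begin{proof}
The three operations of Definition~\ref{relations} preserve monotonicity. For
the product this holds coordinatewise. For composition and trace, an assertion
$Q$ that witnesses the pair $(P,R)$ also witnesses $(P',R')$ whenever
$P'\sqsubseteq P$ and $R\sqsubseteq R'$. By \eqref{recursion} and induction,
every $D(A)$ is monotone. Hence \Con{} is redundant as before, and $D$
describes provability in the full system.

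If the system is sound and complete then $T=D$, and \eqref{recursion} gives
(i). The three operations also preserve inclusions, so induction on $A$ gives
$T(A)\supseteq D(A)$ under the first hypothesis of (ii), and
$T(A)\subseteq D(A)$ under the second.
\end{proof}

The soundness half of (ii) was already noted in \cite[Section~3]{AMMO}. Part
(i) shows that, for assertion maps, the hypothesis of Theorem~\ref{main} is
equivalent to its conclusion.

\subsection{An example: stream circuits}
\label{streams}

In \cite[Section~5]{AMMO} a wire carries an element of
$\Sigma=\mathbb{R}[[x]]$. An assertion on one wire denotes a coset of an ideal
of $\Sigma$, and an assertion on several wires denotes a product of such
cosets. A triple $\triple{P}{A}{Q}$ is true when $\sm{A}$ is defined throughout
$P$ and maps $P$ into $Q$. This defines an assertion map $H_{\mathbb{SC}}$.
The basic blocks include the identity $\mathsf{id}$, the scalars $(a\times)$,
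the sum $(+)$ and the copy map $\mathsf{c}(\sigma)=\pair{\sigma}{\sigma}$.
Consider the circuit
\[
A \;=\; \mathsf{c}\,;\bigl(\Par(\mathsf{id},(-1\times))\,;(+)\bigr).
\]
It denotes $\sigma\mapsto\sigma-\sigma$. Writing $\mathbf{0}$ for the zero
ideal, the triple $\triple{\Sigma}{A}{\mathbf{0}}$ is therefore true.

By Theorem~\ref{converse} and \eqref{recursion}, a proof of this triple would
supply assertions for the internal wires that make the triples of all four
basic blocks true. From the input assertion $\Sigma$, the copy forces $\Sigma$
on both of its outputs. The identity and the scalar are surjective, so they
force $\Sigma$ on theirs. But $\triple{\pair{\Sigma}{\Sigma}}{(+)}{\mathbf{0}}$
is false. So $\triple{\Sigma}{A}{\mathbf{0}}$ is not provable.

The circuit $A$ has no feedback, and so it is valid in the sense of
\cite{AMMO}. Hence the logic is incomplete for valid circuits. By
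Remark~\ref{syntax}, $H_{\mathbb{SC}}$ is not a verification functor for them,
contrary to Theorem~5.4 of the arXiv version of \cite{AMMO}. The reason is
that a pair of assertions cannot record that two wires carry the same unknown
stream. The abstract theorem is unaffected.

\section{Conclusion and Related Work}
\label{conclusion}

The closest work is \cite{AMMO} itself, together with its precursor
\cite{MMO}, which uses monotone functions in place of relations. The
framework, the rules and the soundness and completeness theorem are theirs,
and we know of no other earlier proof of that theorem. The proof in
\cite{AMMO} makes two passes through the system. The first checks that each of
the five rules preserves truth. The second treats the four forms of diagram,
showing that a true triple is an axiom or follows from true premises. Each of
(SC1)--(SC3) is unfolded twice, once in each direction.

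The proof given here reads each rule once. It uses (SC1)--(SC3) in a single
step, as equations between whole relations, and it obtains the elimination of
\Con{} on the way. The original proof is already short, so the saving is
modest in absolute terms. As in \cite{AMMO}, showing that a particular $H$ is
a verification functor is a separate task, and we do not claim to shorten it.

The tools are standard. That two homomorphisms out of a term algebra coincide
when they agree on generators is the principle of initial algebra semantics
\cite{GTWW}. Absorbing a consequence or subsumption rule into the axioms, so
as to make a system syntax-directed, is folklore. A proof without \Con{} is
essentially an annotation of a diagram in the style of Floyd \cite{Floyd}. Our
contribution is the observation that these tools settle the theorem at once.

Two other lines of work are close in spirit. Cousot \cite{Cousot} calculates
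program logics that are sound and complete by construction, using Aczel's
correspondence between rules and fixed-point definitions \cite{Aczel}. We read
given rules as equations in the same way, but once \Con{} is removed the
equations are a plain structural recursion. Earnshaw and Soboci\'nski
\cite{ES} describe languages of string diagrams both by labellings of wires
and by extending transition relations from generators to diagrams. The
identity $D=T$ is analogous to the agreement of those two descriptions, with
assertions playing the part of states.

Further categorical accounts of program logic include the generic Hoare logic
of Goncharov and Schr\"oder \cite{GS}, the refinement systems of Melli\`es and
Zeilberger \cite{MZ}, and the logics of Bonchi, Di Lavore, Rom\'an and Staton
\cite{BDRS}. They work in different settings, and none of their results is
used above.

\end{document}
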